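\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{id}

\newtheorem*{nthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\sub}{\subseteq}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\fleq}{\preccurlyeq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}

\title[Fields interpretable in $T$-convex fields]{Fields interpretable in power bounded $T$-convex fields: a short proof}
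\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a real closed valued field, or any power bounded $T$-convex valued field, with residue field $k$. We give a short proof of the theorem of Halevi, Hasson and Peterzil that the infinite fields interpretable in $K$ are, up to definable isomorphism, $K$, $K(\sqrt{-1})$, $k$ and $k(\sqrt{-1})$.

The structure theory of the sort $K/O$ is replaced by the mean value theorem in one variable, and the construction of infinitesimal subgroups by one lemma on germs.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the classification of the fields interpretable in real closed valued fields and in their power bounded expansions. Problems of this kind go back to Poizat \cite{Poizat}. They were solved for o-minimal expansions of real closed fields by Otero, Peterzil and Pillay \cite{OPP}, and for algebraically closed valued fields by Hrushovski and Rideau-Kikuchi \cite{HR}.

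The statement is the following (the terminology is recalled in Section \ref{sec-conv}).

\begin{nthm}
Let $T$ be a power bounded o-minimal theory expanding the theory of real closed fields, and let $\CM=\la K;O\ra$ be a model of $T_{conv}$ with residue field $k$. For instance, $\CM$ may be a real closed field with a proper convex valuation ring. Then every infinite field $\CF$ interpretable in $\CM$ is definably isomorphic to $K$, $K(\sqrt{-1})$, $k$ or $k(\sqrt{-1})$.
\end{nthm}

This is the main theorem of Hasson and Peterzil \cite{HP}. It was published, together with its $V$-minimal and $P$-minimal analogues, in their paper with Halevi \cite{HHP}. For fields living in a power of $K$, rather than in a quotient, see \cite{BP} and the later generalizations \cite{AH, AHHJP}.

The proofs in \cite{HP} and \cite{HHP} begin by finding an infinite subset of $\CF$ in one of the sorts $K$, $k$, $K/O$ or the value group $\Gamma$. We keep this first step. Most of their work comes after it. They develop a dimension theory that does not rely on exchange, which fails in $K/O$. They prove that definable functions of several variables on $K/O$ are locally affine. They also construct a type-definable group of infinitesimals in $\CF$. None of these is needed here.

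Our proof has three steps.
\begin{itemize}
\item In Section \ref{sec-quot} we reprove the reduction to the four sorts. The o-minimality of $\Gamma$ and $k$ takes the place of Tyne's description of the definable subsets of $K$, which is used in \cite{HP}.
\item In Section \ref{sec-size} we exclude $\Gamma$ and $K/O$ by comparing sizes. The field $\CF$ is a definable image of a subset of $Y^r$ for \emph{every} infinite definable $Y\sub\CF$, however small. In $\Gamma$ and in $K/O$, on the other hand, a long interval cannot be parametrized by tuples from a much shorter one.
\item In Section \ref{sec-fields} we treat $K$ and $k$ together. We show that at generic points every definable map into $\CF$ factors differentiably, up to translation, through one fixed chart. Differentiating multiplication then embeds $\CF$ in a matrix ring.
\end{itemize}

Several of the ideas are borrowed. The four sorts, and the use of a subset of $\CF$ of maximal dimension among those that embed in a power of one sort, come from \cite{HP, HHP}. Lemma \ref{generate} is a form of a lemma of Dolich and Goodrick \cite[Lemma 2.1]{DG}. Representing a field by the derivatives of its multiplication maps is the method of \cite{Pillay, OPP}, used also in \cite{HHP, AH}. Passing through an auxiliary generic point is Weil's device; compare \cite{Marikova}. The simplification lies in the size comparison of Proposition \ref{size} and in the direct proof of Lemma \ref{factor}. Beyond o-minimal calculus and cell decomposition, the only model theoretic results we quote are Facts \ref{conv} and \ref{rank}. In particular, we do not use the classification in \cite{OPP}.

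Commutativity plays no part until the last lines of the argument. We therefore also obtain the following corollary, which \cite{HP} derives from the theorem with the help of \cite{HemPal}.

\begin{cor}\label{division}
Every infinite division ring interpretable in $\CM$ is definably isomorphic to $R$, to $R(\sqrt{-1})$ or to the quaternions over $R$, where $R$ is $K$ or $k$.
\end{cor}

\begin{remark*}
Power boundedness enters only through Fact \ref{conv}(4). We make no claim about exponential $T$, or about the other classes of valued fields treated in \cite{HHP}.
\end{remark*}

\section{The theory $T_{conv}$}\label{sec-conv}

Let $T$ be a complete o-minimal theory in a language $\CL$, expanding the theory of real closed fields. We assume that $T$ is \emph{power bounded}: in each model $K$, every definable unary function is eventually bounded by a definable endomorphism of the multiplicative group $K^{>0}$. The exponents of these endomorphisms form an ordered subfield $\Lambda$ of the prime model.

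The models of $T_{conv}$ are the pairs $\CM=\la K;O\ra$ in which $K\models T$ and $O$ is a proper convex subring of $K$, closed under all continuous functions $K\to K$ that are $\CL$-definable without parameters. When $T$ is the theory of real closed fields, every proper convex valuation ring qualifies. We write $v:K^\times\to\Gamma$ for the valuation and $\res:O\to k$ for the residue map.

\emph{Definable} means definable with parameters in $\CM^{eq}$, where $\dcl$ is also computed. \emph{$\CL$-definable} means definable with parameters in the relevant model of $T$. The existence of parameters for which a given formula defines an isomorphism is a first order statement. Hence \textbf{we may and do assume that $\CM$ is $(|\CL|+\aleph_0)^+$-saturated}.

The following results are due to van den Dries and Lewenberg and to van den Dries.

\begin{fact}\label{conv}
\begin{enumerate}
\item Every definable subset of $K^m$ is a boolean combination of $\CL$-definable sets and sets $g^{-1}(O)$ with $g:K^m\to K$ $\CL$-definable. The theory $T_{conv}$ is weakly o-minimal: definable subsets of $K$ are finite unions of convex sets \cite[3.10, 3.14]{vdDL}.
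\item Once an element outside $O$ is named, $\CM$ has definable Skolem functions. For every definable partial function $K^m\to K$ there are finitely many $\CL$-definable functions such that, at each point of its domain, it agrees with one of them \cite[Section 2]{vdD}.
\item The field $k$ is naturally a model of $T$, and every definable subset of $k^m$ is $\CL$-definable \cite[Theorem A]{vdD}.
\item The group $\Gamma$ is an ordered vector space over $\Lambda$, and every definable subset of $\Gamma^m$ is definable in this vector space \cite[Theorem B]{vdD}. In particular $\Gamma$ is o-minimal, and definable partial functions $\Gamma^m\to\Gamma$ are piecewise of the form $\sum\lambda_iy_i+\gamma$ with $\lambda_i\in\Lambda$ and $\gamma\in\Gamma$.
\end{enumerate}
\end{fact}

\emph{For the rest of the paper, $\CF=X/E$ is an infinite interpretable field or division ring, with $X\sub K^N$.}

Weakly o-minimal theories are dp-minimal \cite{DGL} and dp-rank is subadditive \cite{KOU}, so $K^N$, and with it $\CF$, has dp-rank at most $N$. A product of $m$ infinite definable sets has dp-rank at least $m$. This gives:

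\begin{fact}\label{rank}
If a product of $m$ infinite definable sets injects definably into $\CF$, then $m\leq N$.
\end{fact}

\subsection{Generic points}
Let $R$ be $K$ or $k$. We need the usual properties of generic points of $R^m$. As our parameters may be imaginary, we include the proofs.

\begin{definition}
A subset of $R^m$ is \emph{thin} if its interior is empty. A point of $R^m$ is \emph{generic} over a finite set $A\sub\CM^{eq}$ if it lies in no thin $A$-definable set.
\end{definition}

\begin{lemma}\label{generic}
Let $A\sub \CM^{eq}$ be finite.
\begin{enumerate}
\item Every nonempty open subset of $R^m$ contains a point generic over $A$.
\item If $a$ is generic over $A$, then every $A$-definable set containing $a$ is a neighborhood of $a$, and every $A$-definable partial map $R^m\to R^n$ defined at $a$ is differentiable at $a$.
\item A point $a\in R^m$ is generic over $A$ if and only if $a_i\notin\dcl(Aa_1\dots a_{i-1})$ for all $i$. Consequently, $(a,b)$ is generic over $A$ if and only if $a$ is generic over $A$ and $b$ is generic over $Aa$, and likewise with $a$ and $b$ interchanged.
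\end{enumerate}
\end{lemma}

\begin{proof}
We first note that a thin definable set $S$ is contained in a thin $\CL$-definable set. For $R=k$ this is Fact \ref{conv}(3). For $R=K$, write $S$ as in Fact \ref{conv}(1). Take a cell decomposition compatible with the $\CL$-definable sets involved, such that the functions $g$ are continuous on each cell. Since $O$ is clopen, $S$ meets each open cell in an open set, which must be empty. So $S$ lies in the union of the other cells.

It follows that a finite union of thin definable sets is thin, and (1) follows by saturation.

(2) A set minus its interior is thin, which gives the first assertion. By Fact \ref{conv}(2),(3), every open box in the domain of a definable map contains a smaller box on which the map is $\CL$-definable, and hence a still smaller one on which it is $C^1$. So the points of the domain at which the map is not differentiable form a thin $A$-definable set.

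(3) Graphs of functions are thin, which gives one direction. For the other we use induction on $m$. Write $a=(a',a_m)$ and let $S\ni a$ be $A$-definable. Let $S'$ be the $A$-definable set of those $x\in R^{m-1}$ whose fibre $S_x$ contains an interval. As $R$ is ordered and $a_m\notin\dcl(Aa')$, the fibre $S_{a'}$ is infinite, so $a'\in S'$. By induction $S'$ is not thin. By the o-minimal fibre dimension formula, no $\CL$-definable set containing $S$ is thin. Hence $S$ is not thin.

The last assertion follows, since the definition of genericity is symmetric in the coordinates.
\end{proof}

\section{Quotients of $K$ inside $\CF$}\label{sec-quot}

We begin with the reduction to four sorts; compare \cite[Section 4]{HP} and \cite[Section 5]{HHP}.

\begin{proposition}\label{sorts}
Some infinite definable subset of $K$, $\Gamma$, $K/O$ or $k$ injects definably into $\CF$.
\end{proposition}

\begin{proof}
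We first find a definable partial map $f:K\to\CF$ with infinite image. Let $M_0\prec\CM$ be a model of size at most $|\CL|+\aleph_0$ over which $\CF$ is defined. By saturation, there is $x\in X$ whose class $e$ is not in $\CF(M_0)$. By Fact \ref{conv}(2), each $M_i=K\cap\dcl(M_0x_1\dots x_i)$ is an elementary substructure. Take the least $i$ with $e\in\CF(M_i)$. Then $e=f(x_i)$ for some $M_{i-1}$-definable partial map $f$. Its image is infinite, as otherwise it would lie in $\CF(M_{i-1})$.

Let $I$ be the image of $f$, and for $e\in I$ let $C_e$ be the leftmost convex component of $f^{-1}(e)$. The $C_e$ are pairwise disjoint convex sets, so they induce a definable linear order on $I$. Removing at most two elements of $I$, we may assume that they are all bounded.

Suppose that the proposition fails. Then:
\begin{itemize}
\item[$(\dagger)$] Every definable map from an infinite definable subset of $I$ to one of the four sorts has an infinite fibre.
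\end{itemize}
Indeed, if all the fibres were finite, then the image would be infinite, and choosing the least element of each fibre would inject it into $\CF$. We apply $(\dagger)$ to each sort in turn, shrinking $I$ as we go.

\smallskip
\emph{The sort $K$.} By $(\dagger)$, only finitely many $C_e$ are singletons. We discard them.

\smallskip
\emph{The sort $\Gamma$.} Since $C_e$ is bounded and $\Gamma$ is o-minimal,
\[
\rho(e)=\inf\{v(x-y): x,y\in C_e,\ x\neq y\}
\]
exists in $\Gamma$. By $(\dagger)$ we may assume that $\rho$ is constant. After multiplying all the $C_e$ by one positive element of $K$, we have $\rho=0$.

\smallskip
\emph{The sort $K/O$.} Each $C_e$ now lies in a single coset of $O$. By $(\dagger)$ we may assume that the coset does not depend on $e$, and after a translation that it is $O$.

\smallskip
\emph{The sort $k$.} Except possibly for the least $e$, the set $\res(C_e)$ is bounded below, and so has an infimum in the o-minimal field $k$. By $(\dagger)$ there are $e_1<e_2<e_3<e_4$ with the same infimum $\xi$. As $\res$ is weakly increasing, it is constantly equal to $\xi$ on $C_{e_1}$ and on $C_{e_3}$. Take $x\in C_{e_1}$ and $y\in C_{e_3}$. Then $C_{e_2}\sub[x,y]$, so $\rho(e_2)\geq v(y-x)>0$, a contradiction.
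\end{proof}

\section{Subsets of $\Gamma$ and of $K/O$}\label{sec-size}

The next lemma (compare \cite[Lemma 2.1]{DG}) is the only information about $\CF$ that we need in order to exclude two of the four sorts.

\begin{lemma}\label{generate}
For every infinite definable $Y\sub\CF$ there is, for some $r$, a definable partial map from $Y^r$ onto $\CF$.
\end{lemma}

\begin{proof}
By Fact \ref{rank}, there is a largest $m\geq 1$ such that, for some $c_1,\dots,c_m\in\CF$, the map $\sigma(y)=\sum c_iy_i$ is injective on $Y^m$. Let $c\in\CF$. By maximality, there are distinct $(y,z),(y',z')\in Y^m\times Y$ with $\sigma(y)+cz=\sigma(y')+cz'$. As $\sigma$ is injective, $z\neq z'$. Thus
\[
c=(\sigma(y')-\sigma(y))(z-z')^{-1},
\]
and the right-hand side is the required map on $Y^{2m+2}$.
\end{proof}

\begin{proposition}\label{size}
No infinite definable subset of $\Gamma$ or of $K/O$ injects definably into $\CF$.
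\end{proposition}

\begin{proof}
Suppose that $I$ is such a set; we are free to replace it by a translate. By Lemma \ref{generate}, for every infinite definable $Y\sub I$ there is a definable partial map $G$ from some $Y^r$ onto $I$. In each case we choose $Y$ too short for this.

\medskip
\noindent\textbf{The case $I\sub\Gamma$.} We may assume that $[0,\beta]\sub I$ with $\beta>0$. By saturation, there is $\alpha>0$ with $\lambda\alpha<\beta$ for all $\lambda\in\Lambda$. Take $Y=[0,\alpha]$. By Fact \ref{conv}(4), there is a positive $\lambda\in\Lambda$ such that the image of $G$ is covered by finitely many intervals of length $\lambda\alpha$. These cannot contain all the points $2j\lambda\alpha\in I$, $j\in\mathbb N$, a contradiction.

\medskip
\noindent\textbf{The case $I\sub K/O$.} Let $\pi:K\to K/O$ be the quotient map. The set $\pi^{-1}(I)$ is a finite union of convex sets, so it contains an interval whose length is not in $O$. We may therefore assume that $\pi([0,a^3])\sub I$ for some $a>O$. Take $Y=\pi([0,a])$, which is infinite since the elements $\pi(a/j)$, $j=1,2,\dots$, are distinct. Skolem functions give definable $h_1,\dots,h_r:[0,a^3]\to[0,a]$ with
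\begin{equation}\label{section}
\pi(t)=G\big(\pi h_1(t),\dots,\pi h_r(t)\big)\qquad\text{for all } t\in[0,a^3].
\end{equation}

By Fact \ref{conv}(1),(2), we can partition $[0,a^3]$ into finitely many points and convex sets so that the following holds. On each of the convex sets, each $h_i$ agrees with a differentiable $\CL$-definable function, and $|h_i'|-1/a$ has constant sign. Two of the points $ja^2$, $j\in\mathbb N$, lie in the same piece, so this piece contains an interval $J=[t,t+a^2]$.

Since $h_i$ takes its values in $[0,a]$, the mean value theorem gives a point of $J$ at which $|h_i'|\leq 1/a$. Hence $|h_i'|\leq 1/a$ throughout $J$. By the mean value theorem again, $|h_i(t+a)-h_i(t)|\leq 1$. Thus $\pi h_i(t+a)=\pi h_i(t)$ for every $i$, and \eqref{section} yields $\pi(t+a)=\pi(t)$. This contradicts $a\notin O$.
\end{proof}

\section{The classification}\label{sec-fields}

By Propositions \ref{sorts} and \ref{size}, we can fix $R\in\{K,k\}$ such that some infinite definable subset of $R$, and hence some open interval, injects definably into $\CF$.

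\emph{Let $n\geq 1$ be maximal such that there is a definable injection $\phi:U\to\CF$ with $U\sub R^n$ open and nonempty.} The maximum exists by Fact \ref{rank}. We fix $\phi$, and a finite set $A_0$ over which $\CF$ and $\phi$ are defined.

\subsection{Germs of maps into $\CF$}
Let $\psi$ be a definable map from an open subset of $R^m$ to $\CF$, and let $p$ be a point of its domain. We write $\psi_p$ for the germ at $0\in R^m$ of
\[
x\mapsto\psi(p+x)-\psi(p).
\]
For germs $\beta,\beta'$ at $0$ of maps from powers of $R$ to $\CF$, we write $\beta\fleq\beta'$ if $\beta=\beta'\circ h$ for some definable germ $h$ that is differentiable at $0$ and satisfies $h(0)=0$. By the chain rule, $\fleq$ is transitive. Also, $\beta\fleq\beta'$ implies $c\beta\fleq c\beta'$ for all $c\in\CF$. No topology on $\CF$ is involved.

\begin{lemma}\label{factor}
Let $V\sub R^m$ be open, and let $\psi:V\to\CF$ be definable over a finite set $A\supseteq A_0$. If $p\in V$ is generic over $A$ and $u\in U$ is generic over $A_0$, then $\psi_p\fleq\phi_u$.
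\end{lemma}

\begin{proof}
We use Lemma \ref{generic} throughout. Assume first that $(u,p)$ is generic over $A$, and let $e=\phi(u)-\psi(p)$.

We claim that $p$ is generic over $Ae$. If not, then some coordinate $p_i$ lies in $\dcl(Ap'e)$, where $p'$ lists the other coordinates of $p$. Then so does $u=\phi^{-1}(e+\psi(p))$. Hence $\theta(e)=(u,p_i)$ for some $Ap'$-definable partial map $\theta:\CF\to R^{n+1}$. Consider the $Ap'$-definable map
\[
\Phi(x,t)=\phi(x)-\psi(p_1,\dots,p_{i-1},t,p_{i+1},\dots,p_m).
\]
The equation $\theta(\Phi(x,t))=(x,t)$ holds at the point $(u,p_i)$, which is generic over $Ap'$. So it holds on a neighborhood of that point, and $\Phi$ is injective on an open box in $R^{n+1}$. This contradicts the maximality of $n$, and proves the claim.

The partial map $g(y)=\phi^{-1}(e+\psi(y))$ is $Ae$-definable, and $g(p)=u$. By the claim, $g$ is defined near $p$ and differentiable at $p$. Since
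\[
\psi(y)-\psi(p)=\phi(g(y))-\phi(u),
\]
the germ $h(x)=g(p+x)-u$ shows that $\psi_p\fleq\phi_u$.

In general, choose $w\in U$ generic over $Apu$. Then $(w,p)$ is generic over $A$ and $(u,w)$ is generic over $A_0$. Two applications of the first case give $\psi_p\fleq\phi_w\fleq\phi_u$.
\end{proof}

\subsection{The matrix representation}

\begin{proposition}\label{matrix}
The ring $\CF$ is definably isomorphic to an $R$-subalgebra of $M_n(R)$.
\end{proposition}

\begin{proof}
Fix $u\in U$ generic over $A_0$, and put $\alpha=\phi_u$. This germ is injective. By Lemma \ref{factor}, $\alpha\fleq\phi_w$ for every $w\in U$ generic over $A_0$.

Given $c\in\CF$, choose $w\in U$ generic over $A_0c$. Lemma \ref{factor}, applied to $c\phi$, gives
\[
c\alpha\fleq c\phi_w=(c\phi)_w\fleq\alpha.
\]
Similarly, choose $(w,w')\in U^2$ generic over $A_0$. Lemma \ref{factor}, applied to $\phi(x)+\phi(y)$, gives
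\[
\alpha(x)+\alpha(y)\fleq\phi_w(x)+\phi_{w'}(y)\fleq\alpha.
\]
So there are definable germs $\ell_c$ and $s$, vanishing and differentiable at $0$, such that
\[
c\,\alpha(x)=\alpha(\ell_c(x))\qquad\text{and}\qquad\alpha(x)+\alpha(y)=\alpha(s(x,y)).
\]
As $\alpha$ is injective, these equations determine the germs, and $\ell_c$ is definable uniformly in $c$. For the same reason,
\[
\ell_1=\id,\qquad\ell_{cd}=\ell_c\circ\ell_d,\qquad\ell_{c+d}=s(\ell_c,\ell_d),\qquad s(x,0)=s(0,x)=x.
\]
By the last identity, the differential of $s$ at $0$ is $(x,y)\mapsto x+y$. The chain rule now shows that $c\mapsto D\ell_c(0)$ is a definable unital ring homomorphism $\CF\to M_n(R)$. It is injective, because $\CF$ is a division ring and $n\geq 1$.

Let $L$ be its image. The scalar matrices in $L$ form a definable subfield of $R$. This subfield contains $\mathbb Q$, so it contains an interval, and hence a neighborhood of $0$. Every element of $R$ is a quotient of two elements of that neighborhood. So $L$ contains all scalar matrices, and is an $R$-subalgebra of $M_n(R)$.
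\end{proof}

\begin{proof}[Proof of the Theorem and of Corollary \ref{division}]
By Proposition \ref{sorts}, an infinite definable subset of one of $K$, $\Gamma$, $K/O$, $k$ injects definably into $\CF$. By Proposition \ref{size}, this sort is some $R\in\{K,k\}$. By Proposition \ref{matrix}, $\CF$ is definably isomorphic to a subalgebra $L$ of $M_n(R)$, which is a finite dimensional division algebra over the real closed field $R$.

If $\CF$ is commutative, then $L$ is isomorphic over $R$ to $R$ or $R(\sqrt{-1})$. Otherwise, by Frobenius' theorem, it is isomorphic over $R$ to the quaternions. In each case the isomorphism is an $R$-linear map between finite dimensional spaces, and so it is definable.
\end{proof}

\end{document}
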